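\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\gL}{{\mathfrak L}}
\newcommand{\bM}{{\mathbf M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Characteristic polynomials in division algebras]
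{On characteristic polynomials in division algebras of degree five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a central division algebra of degree five over any field,
all coefficients of the reduced characteristic polynomial of a non-central
element, except the constant term, can be prescribed. The same holds in
degree six if the characteristic is not $2$ or $3$. In degree five, the case
of vanishing coefficients is the recent cyclicity theorem of Belmans and
Van den Bergh. A proof of that case by pencils of quadrics is included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the question of which conditions on the reduced
characteristic polynomial can be met in every division algebra of a given
degree. Let $A$ be a central division algebra of degree $n$ over a field $k$.
One cannot prescribe the whole polynomial, since a root of it has to generate
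a subfield of $A$. We ask whether it is enough to leave the constant term free.
Say that $A$ has \emph{property $(\ast)$} if, for every monic $P\in k[T]$ of
degree $n$, there are $c\in k$ and a non-central $x\in A$ with reduced
characteristic polynomial $P(T)-c$. Our result is as follows.

\begin{thm}[Theorems \ref{thm:five}, \ref{thm:six},
Proposition \ref{prop:fail}]\label{thm:intro}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item Every central division algebra of degree $5$ has property $(\ast)$.
\item Every central division algebra of degree $6$ over a field of
characteristic not $2$ or $3$ has property $(\ast)$.
\item If $n$ is not squarefree, some central division algebra of degree $n$
does not have property $(\ast)$.
\end{enumerate}
\end{thm}

Degrees $2$ and $3$ are elementary. So in characteristic zero the question is
answered for all $n\le6$.

Earlier work deals mainly with the vanishing of coefficients.
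Wedderburn \cite{wed} treated $P=T^3$. Haile \cite{haile} found elements
$x$ for which $x$ and $x^{-1}$ both have trace zero, and Reichstein--Youssin
\cite{reyo} gave conditions which cannot be met. For $n$ prime, Albert's
criterion makes the case $P=T^n$ equivalent to the cyclicity of $A$; see
\cite[\S1]{abgv}. For $n=5$, the dihedral case is due to Rowen--Saltman
\cite{rosa} and Matzri \cite{matzri}, and the general case was settled very
recently by Belmans--Van den Bergh \cite{bvdb}.

We should be clear about what is added here. The cyclicity theorem belongs to
\cite{bvdb}. Theorem \ref{thm:intro} (1) strengthens it, but the passage from
$T^5$ to an arbitrary $P$ is short, and we do not settle the cyclicity problem
for any further prime. So as not to depend on the preprint \cite{bvdb}, we
prove cyclicity in full. We make no claim that our proof differs from theirs.

That proof attaches to $A$ a family of quartic del Pezzo surfaces, in such a
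way that a rational line on a general member gives a non-central $x$ with
$x^5\in k$. The sixteen lines form a torsor under a group of order $16$. We
trivialize this torsor by moving the surface along an abelian surface.
The use of linear sections of a twisted Grassmannian follows de Jong--Ho
\cite{djho}. The relation between orbits of pencils and torsors of linear
spaces is that of Bhargava--Gross \cite{bhgr} and Wang \cite{wang}. Adjoining
variables to turn tangent subspaces into isotropic ones is a device of
Kn\"orrer \cite{knorrer}.

Section \ref{sec:review} collects the known results we need.
In Section \ref{sec:kummer} we treat $P=T^5$. In Section \ref{sec:general}
we treat arbitrary $P$ by means of periodic Jacobi matrices.

\bigskip
{\bf Notation.}
For a vector space $U$, $\PP(U)$ is the space of lines in $U$. The reduced
characteristic polynomial of $x$ is written $T^n+c_1(x)T^{n-1}+\dots+c_n(x)$.
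For a curve $C$, we write $\Delta$ for the diagonal of $C\times C$ and
${\rm pr}_1$ for the first projection. ``General'' means in a non-empty
Zariski open set.

\section{Review of elliptic quintics and pencils of quadrics}
\label{sec:review}

Let $C=\C/\gL$ be a complex curve of genus one. Let $\vartheta$ be the
Weierstrass sigma function, so that
$\vartheta(z+\omega)=e^{\eta(\omega)z+\ast}\vartheta(z)$ for $\omega\in\gL$.
In exponents, $\ast$ stands for a constant depending on $\omega$.
A line bundle of degree $d$ has a factor of automorphy
$e^{d\eta(\omega)z+\ast}$. Let $\sigma_0=1$, and let $\sigma_1,\sigma_2,\sigma_3$
be the Pauli matrices, with $\sigma_c^2=1$ and $\sigma_1\sigma_2=i\sigma_3$.
We number the classes of $\gL/2\gL$ by $0,1,2,3$, which defines $\sigma_\omega$.

\begin{thm}[Atiyah \cite{atiyah}]\label{thm:atiyah}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item A stable bundle on $C$ is determined by its rank and determinant, and
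its endomorphisms are scalars. A semistable bundle of degree $d>0$ has
$h^0=d$. It is globally generated if its slope exceeds $1$.
\item A stable bundle $\cF$ of rank $2$ and degree $5$ is the direct image of
a line bundle under a $2$-isogeny, and so has a factor of automorphy
$e^{\frac52\eta(\omega)z+\ast}\sigma_\omega$. Its traceless endomorphisms
form the bundle $\cB=\cT_1\oplus\cT_2\oplus\cT_3$. Here the $\cT_c$ are the
three line bundles of order $2$, and $\cT_c$ is spanned by $\sigma_c$.
\end{enumerate}
\end{thm}

Let $\cL$ be a line bundle of degree $5$, and embed $C$ in $\PP(Y)$, where
$Y=H^0(\cL)^*$. Let $I$ be the five dimensional space of quadrics through $C$.
Put $U=I^*$, and let $Q\colon Y\to U$ be the evaluation map. Put
$\cM=(\cL\boxtimes\cL)(-2\Delta)$. We map $I$ to $H^0(\cM)$ by
$q\mapsto q(p_1+p_2)$, where $p_1,p_2$ run over the cone on $C$.
For the following see \cite{adhpr,ella,hulek}.

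\begin{prop}\label{prop:quintic}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item The map $Q$ is dominant. The secant variety of $C$ is an irreducible
hypersurface of degree $5$.
\item The twisted conormal bundle
$\cG^\vee=N^\vee_{C/\PP(Y)}(2)={\rm pr}_{1*}\cM$ is stable of rank $3$ and
degree $5$, and $H^0(\cG^\vee)=I$. Thus $\cG$ is a subbundle of $U\otimes\co$.
\item $\Sym^2I$ maps isomorphically onto the space of sections of $\cM^2$
which are symmetric in the two factors.
\end{enumerate}
\end{prop}

Part (3) says that the quintic elliptic scroll $\Sym^2C\subset\PP(U)$ lies on
no quadric and has $h^0(\co(2))=15$. For fixed $z_1$, the points $Q(p_1+p_2)$
trace out a smooth cubic in the plane $\PP(\cG_{z_1})$. So a quadratic form on
$\cG$ is determined by the corresponding section of $\cM^2$. By (3), it extends
to $U$ exactly when this section is symmetric, and the extension is unique.
We write $Q_z\in\PP(\cG_z)$ for the point with $z_1=z_2=z$. It is the value
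of $Q$ on the tangent line to $C$ at $z$.

Now let $k$ have characteristic zero. A pencil of quadratic forms over $k$ is
\emph{non-singular} if its determinant is a non-zero binary form without
multiple factors. Such a pencil is diagonal in some basis over $\bar k$.
We call the diagonal matrices with entries $\pm1$ and determinant $1$ its
\emph{even sign changes}.

\begin{thm}[{\cite{reid,dera}, \cite[\S2]{wang}}]\label{thm:pencil}
Consider a non-singular pencil in $N$ variables over $k$.
\begin{enumerate}[{\rm (1)}]
\item If $N=5$, the base locus contains $16$ lines over $\bar k$, and the even
sign changes permute them simply transitively.
\item If $N=8$, the planes in the base locus form a torsor under an abelian
threefold $J$ over $k$. The even sign changes act by translations, and modulo
$\pm1$ they are thereby identified with $J[2]$.
\end{enumerate}
\end{thm}

In (2), $J$ is the Jacobian of the hyperelliptic curve of the pencil. The
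reflection in the vertex of a singular member acts as $x\mapsto w-x$, where $w$
is the corresponding Weierstrass point, and this gives the last assertion.

Finally we use three classical facts. \emph{Albert's criterion}
\cite[Chapter XI]{albert}: a central division algebra of prime degree $p$ over
any field is cyclic if it has a non-central element whose $p$-th power is
central. \emph{Springer's theorem} \cite[\S18]{ekm}: a quadratic form which is
isotropic over an extension of odd degree is isotropic.
\emph{The Lang--Nishimura lemma} \cite{nishimura}: if an integral $k$-variety
$Z$ has a smooth rational point, then every proper $k$-scheme with a
$k(Z)$-point has a $k$-point.

\section{Elements with central fifth power}\label{sec:kummer}

\subsection{A general construction}
We work over $\C$ until \S\ref{ss:rational}. Let $C$ and $\cL$ be as above,
and let $\cF$ be stable of rank $2$ and degree $5$, with
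\begin{equation}\label{eq:tau}
(\det\cF)^2\not\cong\cL^2 .
\end{equation}
Put $\cF'=\cF^\vee\otimes\cL$, $V=H^0(\cF)$ and $V'=H^0(\cF')$. An element
$g\in V\otimes V'$ is a section of $\cF\boxtimes\cF'$, with values
$g(z_1,z_2)\in\Hom(\cF_{z_2},\cF_{z_1})\otimes\cL_{z_2}$. Let $W$ be the space
of those $g$ which vanish on $\Delta$. Then $\dim W\ge25-20=5$.

Through the pairing $V\otimes V'\to H^0(\cL)$, a vector $p\in Y$ gives a map
$V\to V'^*$. Composing with $g\colon V'^*\to V$, we get $N_g(p)\in\End(V)$,
linear in $p$. If $p$ lies over $z\in C$, the first map factors through
$\cF_z$. Hence $N_g(p)^2=0$ for such $p$ when $g\in W$. It follows that
\[
N_g(p)^2=R_g(Q(p))\qquad(p\in Y)
\]
for a unique linear map $R_g\colon U\to\End(V)$. For $g\in W$ we define
\[
\psi_g(u)=\tfrac14\tr\bigl(R_g(u)^2\bigr)-\tfrac1{16}\bigl(\tr R_g(u)\bigr)^2 .
\]

\begin{prop}\label{prop:kummer}
If $\psi_g(u)=\tr R_g(u)=0$, then $c_1,\dots,c_4$ vanish at $R_g(u)$.
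\end{prop}
\begin{proof}
The linear form $\tr N_g(p)$ vanishes on $C$, hence identically. The cubic
$\tr N_g(p)^3$ is singular along $C$. It therefore contains all secants, and is
zero by Proposition \ref{prop:quintic} (1). So $N_g(p)$ has characteristic
polynomial $T^5+a_1T^3+a_2T-d$, and $R=N_g(p)^2$ has characteristic polynomial
\[
T(T^2+a_1T+a_2)^2-\det R,
\]
where $a_1=-\frac12\tr R$ and $a_2=\frac18(\tr R)^2-\frac14\tr R^2$. As $Q$ is
dominant, this formula holds for every $R=R_g(u)$.
\end{proof}

The product $M=g(z_1,z_2)g(z_2,z_1)$ vanishes doubly on $\Delta$. It is thus a
section of $\cM\otimes{\rm pr}_1^*(\co\oplus\cB)$, that is, a homomorphism
$\cG\to\co\oplus\cB$. Let $M_0(g),\dots,M_3(g)$ be its components, and put
\[
\bM(g)=(M_1(g),M_2(g),M_3(g))\in\Hom(\cG,\cB).
\]
For $p_i$ over $z_i$ and $N_i=N_g(p_i)$ we have
$R_g(Q(p_1+p_2))=N_1N_2+N_2N_1$. The trace of this matrix is $2\tr M$, and
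the trace of its square is $2\tr M^2$. Hence
\begin{equation}\label{eq:psi}
\psi_g|_{\cG}=M_1(g)^2+M_2(g)^2+M_3(g)^2 .
\end{equation}

\begin{prop}\label{prop:theta}
There is a linear isomorphism $W\to H^0(\cL)$, $g\mapsto f_g$, with the
following properties.
\begin{enumerate}[{\rm (1)}]
\item If $f_g(z)=0$, then $\bM(g)$ vanishes at $Q_z$.
\item For $c=1,2,3$, the map $M_c\colon W\to\Hom(\cG,\cT_c)$ is finite and
surjective. The three projective classes $[M_c(g)]$ determine $[g]\in\PP(W)$.
\item For $g\ne0$ there is a theta function $n(g)$, homogeneous of degree $4$
in $g$, whose divisor is the sum of the translates of the divisor of $f_g$ by
the four $2$-torsion points. There are constants $\kappa_c\ne0$ such that
$\sum_c\lambda_cM_c(g_c)^2$ extends to $U$ if and only if
$\sum_c\lambda_c\kappa_c\,n(g_c)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Regard $g$ as a $2\times2$ matrix of entire functions. Put $z_1=m+s$ and
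$z_2=m-s$, and write
\[
\phi(m,s)=g(z_1,z_2)/\vartheta(2s)=\sum_{a=0}^3\phi_a(m,s)\sigma_a .
\]
By Theorem \ref{thm:atiyah} (2),
\[
\phi_a(m+\omega,s)=e^{5\eta(\omega)m+\ast}\phi_a(m,s),\qquad
\phi_a(m,s+\omega)=e^{\eta(\omega)s+\ast}\phi_a(m,s).
\]
For $a=0$ the first factor is that of $\cL$. Therefore
$\phi_a=f_a(m)t_a(s)$, where $t_a$ is a fixed theta function with a single
zero $s_a\in\C/\gL$, and $f_g:=f_0$ is a section of $\cL$. Translating $z_1$
by a period $\omega_a$ in the class $a$ multiplies $\phi$ by $\sigma_a$ and an
exponential. So $f_a(m)$ is $f_0(m+\omega_a/2)$ times a fixed exponential,
and $s_a=s_0+\omega_a/2$. In particular $g\mapsto f_g$ is injective, hence
bijective.

As a function of $s$, $\det\phi$ has the same factor of automorphy as $t_0^2$.
This is the factor of the pull-back of
$(\det\cF\boxtimes\det\cF')(-2\Delta)$ under $s\mapsto(m+s,m-s)$. Comparing
sums of zeros, we see that $2s_0$ is the class of
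$\det\cF\otimes(\det\cF')^{-1}$. So $2s_0\ne0$ by \eqref{eq:tau}.

We have $M=-\vartheta(2s)^2\phi(m,s)\phi(m,-s)$. For a cyclic permutation
$(a,b,c)$ of $(1,2,3)$ this gives
\begin{equation}\label{eq:Mc}
M_c(g)=-\vartheta(2s)^2\bigl(f_0f_c\,\alpha_c(s)+f_af_b\,\beta_c(s)\bigr),
\end{equation}
where
\begin{align*}
\alpha_c(s)&=t_0(s)t_c(-s)+t_c(s)t_0(-s),\\
\beta_c(s)&=i\bigl(t_a(s)t_b(-s)-t_b(s)t_a(-s)\bigr).
\end{align*}
The function $\alpha_c$ is even and $\beta_c$ is odd. Since $2s_0\ne0$, we
have $\alpha_c(s_0)\ne0$ and $\beta_c(s_a)\ne0$.

Part (1) follows from \eqref{eq:Mc} and $\beta_c(0)=0$. The same formula shows
that $M_c(g)\ne0$ for $g\ne0$. So $M_c$, being a quadratic map between spaces
of dimension five, is finite and surjective. The even and odd parts of
\eqref{eq:Mc} determine $f_0^2=(f_0f_1)(f_0f_2)/(f_1f_2)$ up to a scalar.
This proves (2).

Exchanging $z_1$ and $z_2$ replaces $s$ by $-s$. With $n(g)=f_0f_1f_2f_3$,
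the antisymmetric part of $M_c(g)^2$ is $2\vartheta(2s)^4n(g)\alpha_c\beta_c$.
So $\alpha_a\beta_a/\alpha_b\beta_b$ is a meromorphic function on $C\times C$
which depends only on $s$. It is therefore periodic under $\frac12\gL$. Its
denominator has four zeros modulo $\gL$, so it has at most one pole modulo
$\frac12\gL$, and is constant. Thus the three non-zero functions
$\alpha_c\beta_c$ are proportional, and (3) follows.
\end{proof}

\subsection{The pencil: Statements}
The quadratic forms on the bundle $\cB$ are the diagonal forms
$\lambda=\langle\lambda_1,\lambda_2,\lambda_3\rangle$. Let $\Lambda$ be the
space of those $\lambda$ for which $\lambda\circ\bM(g)$ extends to $U$ for all
$g\in W$, and call the extension $\psi_{g,\lambda}$. By Proposition
\ref{prop:theta} (3), $\Lambda$ is the pencil $\sum\kappa_c\lambda_c=0$.
By \eqref{eq:psi} it contains $\langle1,1,1\rangle$, with corresponding form
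$\psi_g$. We shall need the following condition on $g$.

\begin{cond}\label{cond:g}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item The function $n(g)$ has $20$ distinct zeros on $C$.
\item The binary form $\lambda_1\lambda_2\lambda_3\det\psi_{g,\lambda}$ on
$\Lambda$ is non-zero and has no multiple factor.
\end{enumerate}
\end{cond}

\begin{prop}\label{prop:general}
There is a finite set $\Sigma\subset\C$ such that, if $j(C)\notin\Sigma$,
then Condition \ref{cond:g} holds for general $g\in W$.
\end{prop}

By Proposition \ref{prop:theta} (2), $\bM$ defines an injective morphism
$\PP(W)\to\PP(\Hom(\cG,\cB))$. Let $\mathcal V$ be its image. It is contained
in the set $\mathcal Z$ of classes $[\bM']$ such that $\lambda\circ\bM'$
extends to $U$ for all $\lambda\in\Lambda$.

\begin{prop}\label{prop:local}
If $g$ satisfies Condition \ref{cond:g} {\rm(1)}, then $\mathcal Z$ and
$\mathcal V$ coincide in an analytic neighbourhood of $[\bM(g)]$.
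\end{prop}

\subsection{The pencil: Proofs}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Part (1) of the condition clearly holds for general $g$. For a reduced divisor
$D\in|\cL|$, let $\cP(D)$ be the space of quadratic forms on $U$ for which
$Q_z$ is orthogonal to $\cG_z$ for every $z\in D$. If $D$ is the divisor of
$f_g$, then $\psi_{g,\lambda}\in\cP(D)$ by Proposition \ref{prop:theta} (1).

For general $g$ the map $\lambda\mapsto\psi_{g,\lambda}$ is injective. Indeed,
$\cG^\vee\otimes\cT_c$ is globally generated of rank $3$, so by Proposition
\ref{prop:theta} (2) each $M_c(g)\colon\cG\to\cT_c$ is surjective for general
$g$. A relation $\sum\lambda_cM_c(g)^2=0$ would force two of these maps to have
the same kernel, and hence two of the $\cT_c$ to be isomorphic.

Every pair $(C,\cL)$ is isomorphic to a Weierstrass curve with $\cL=\co(5O)$.
Consider the irreducible variety of triples consisting of a Weierstrass curve,
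a reduced $D\in|5O|$ and a point $z_0$. We have shown that $\dim\cP(D)\ge2$ on
a dense subset, hence everywhere. So the following condition is open:
\[
\begin{gathered}
\dim\cP(D)=2,\text{ and the binary octic }
\det(\psi)\det(\psi|_{\cG_{z_0}})\text{ on }\cP(D)\\
\text{is non-zero and has no multiple factor.}
\end{gathered}
\]
It implies Condition \ref{cond:g} (2), because
$\det(\psi_{g,\lambda}|_{\cG_{z_0}})$ is a constant multiple of
$\lambda_1\lambda_2\lambda_3$. It remains to give one triple satisfying it.

Take $y^2=x^3-x+1$, embedded by $(p_0,\dots,p_4)=(1,x,x^2,y,xy)$. As
coordinates on $U$ we use the quadrics
\begin{gather*}
X_1=p_0p_2-p_1^2,\qquad X_2=p_0p_4-p_1p_3,\qquad X_3=p_1p_4-p_2p_3,\\
X_4=p_3^2-p_1p_2+p_0p_1-p_0^2,\qquad X_5=p_3p_4-p_2^2+p_1^2-p_0p_1 .
\end{gather*}
The space $\cG_z$ is the image of their Jacobian matrix at $z$. It is given by
$X_1=X_4=0$ for $z=O$, and for $z=(x,y)$ by
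\[
X_3=xX_2-yX_1,\qquad X_5=xX_4+yX_2-x^2X_1 .
\]
Let $D$ consist of $O$, $(1,\pm1)$ and $(-1,\pm1)$. The corresponding points
$Q_z$ are
\[
(0,0,0,0,1),\qquad(1,\pm1,0,1,1),\qquad(1,\pm1,\mp2,-3,3).
\]
The linear equations for $\cP(D)$ are invariant under changing the signs of
$X_2$ and $X_3$. They have no non-zero odd solution. The even solutions are
the orthogonal sums of the forms with matrices
\[
\begin{pmatrix}-a-b&-a-3b&2a\\-a-3b&b-a&b\\2a&b&0\end{pmatrix},
\qquad
\begin{pmatrix}4b&-2a-5b\\-2a-5b&-4a-8b\end{pmatrix}
\]
in $(X_1,X_4,X_5)$ and $(X_2,X_3)$ respectively. Thus
\[
\det\psi=-(a+b)(4a^2-12ab+b^2)(4a^2+36ab+57b^2).
\]
For $z_0=(0,1)$, in the coordinates $X_1,X_2,X_4$,
\begin{align*}
\det(\psi|_{\cG_{z_0}})
&=\det\begin{pmatrix}-5a-9b&4a+5b&-a-3b\\4a+5b&4b&b\\-a-3b&b&b-a\end{pmatrix}\\
&=2(8a^3+16a^2b-26ab^2-59b^3).
\end{align*}
The four factors are irreducible over $\mathbb Q$ and pairwise
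non-proportional, so the octic has no multiple factor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\bM'$ be close to $\bM(g)$, with $[\bM']\in\mathcal Z$. The finite maps
$M_c$ are open, so $M'_c=M_c(g_c)$ for some $g_c$ close to $g$.
By Proposition \ref{prop:theta} (3), $n(g_1)=n(g_2)=n(g_3)$. Exactly five
zeros of this function are close to zeros of $f_g$, and they are the zeros of
each $f_{g_c}$. So the $g_c$ are proportional. Their ratios are fourth roots of
unity close to $1$. Hence $g_1=g_2=g_3$ and $\bM'=\bM(g_1)$.
\end{proof}

\subsection{Rational points}\label{ss:rational}
Let $k\subset\C$, and let $A$ be a central division algebra of degree $5$
over $k$. Write $A\otimes\bar k=\End(V)$. Let $X$ be the corresponding $k$-form
of the Grassmannian of two dimensional quotients of $V$, in its twisted
Pl\"ucker embedding.

A maximal subfield $L$ splits $A$. So the Weil restriction of $X_L$ is
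rational, and we may choose a point of $X(L)$ whose five conjugates are
general. Their span is a $\PP^4$ which meets $X$ transversally in a genus one
curve $C$ of degree $5$, defined over $k$. The five points define a line bundle
$\cL$ on $C$ over $k$. Let $\cF$ be the tautological quotient bundle on
$C_{\bar k}$. Every elliptic normal quintic is such a linear section, and on a
given section the five points can be moved freely. We may therefore assume
$j(C)\notin\Sigma$ and \eqref{eq:tau}.

\begin{lem}
The bundle $\cF$ is stable and $V=H^0(\cF)$.
\end{lem}
\begin{proof}
Suppose that $\cF$ has a quotient line bundle of degree at most $2$. Then some
three dimensional $V_3\subset V$ generates a subsheaf of rank at most one. The
three linear forms $\wedge^2V_3$ vanish on $C$, and cut out a Schubert variety
of dimension $4$. Two further hyperplanes cannot cut this down to a curve.
So $\cF$ is stable. If $0\ne v\in V$ maps to zero in $H^0(\cF)$, the four forms
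$v\wedge V$ lead to the same contradiction. Finally $h^0(\cF)=5$.
\end{proof}

The Galois group acts on $(V,\cF)$ up to scalars, and on $(V',\cF')$ up to the
inverse scalars. Hence $W$, $\cB$, $\bM$ and $\Lambda$ are defined over $k$, as
are $U$ and $\cG$. For $g\in W(k)$, the map $R_g$ is a $k$-linear map $U\to A$.
We fix $g\in W(k)$ satisfying Condition \ref{cond:g}.

Let $\cE=\Pic^0_C$ and $\widetilde C=\Pic^3_C$. The map
$\pi\colon\widetilde C\to C$, $\mathcal N\mapsto\mathcal N^2\otimes\cL^{-1}$,
is a form of multiplication by $2$. Hence $\pi^*\cB=E\otimes\co$ for a three
dimensional $k$-space $E$. By Condition \ref{cond:g} (2), the pencil
\[
\psi_{g,\lambda}\perp(-\lambda)\qquad(\lambda\in\Lambda)
\]
on $U\oplus E$ is non-singular. Let $F$ be its variety of planes, a torsor
under an abelian threefold $J$. By Theorem \ref{thm:pencil},
$J[2]=H\times H'$, where $H$ and $H'$ are the groups of even sign changes of
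$U$ and of $E$. Their orders are $16$ and $4$.

The graph of $\bM(g)$ is isotropic for the pencil, so it defines a
$k$-morphism $h\colon\widetilde C\to F$. Let $h_*\colon\cE\to J$ be the induced
homomorphism. The covering group $\cE[2]$ acts on $E$ by its three non-trivial
characters, and $h$ is equivariant. Hence $h_*(\cE[2])=H'$.

For $j\in J$, the translate $h+j$ is again $\cE[2]$-equivariant. So it
descends to a subbundle
\[
\cG_j\subset(U\otimes\co)\oplus\cB
\]
of rank $3$ on $C$, isotropic for the pencil. Here $\cG_0\cong\cG$ is the graph
of $\bM(g)$, and
\begin{equation}\label{eq:sign}
\cG_{j+t}=t\,\cG_j\qquad(t\in J[2]).
\end{equation}

\begin{lem}\label{lem:B}
There are an abelian surface $B\subset J$ and a homomorphism $\rho\colon J\to B$,
both over $k$, such that $\det\cG_j\cong\det\cG$ for $j\in B$,
$\rho\circ h_*=0$, and $\rho|_B=5$.
\end{lem}
\begin{proof}
The map $\delta(j)=\det\cG_j\otimes(\det\cG)^{-1}$ is a homomorphism $J\to\cE$.
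It kills $J[2]$ by \eqref{eq:sign}, so $\delta=2\varpi$ for a homomorphism
$\varpi$. If $j=h_*(e)$, then $\cG_j$ is the pull-back of $\cG$ under
translation by $2e$. As $\deg\cG=-5$, we get $\delta h_*=10$, that is,
$\varpi h_*=5$. Take for $B$ the identity component of $\ker\varpi$, and put
$\rho=5-h_*\varpi$.
\end{proof}

For $j$ in an open neighbourhood $B^\circ$ of $0$ in $B$, the bundle $\cG_j$
is stable. By Theorem \ref{thm:atiyah} (1) it is then isomorphic to $\cG$,
uniquely up to a scalar. Since $\Hom(\cG,\co)=U^*$, its embedding is given by a
pair
\[
(\theta_j,\bM_j)\in\End(U)\oplus\Hom(\cG,\cB),
\]
defined up to a common scalar, whose class is a $k$-morphism in $j$. For $j=0$
the pair is $(1,\bM(g))$. We shrink $B^\circ$ so that $\theta_j$ is invertible.
Isotropy of $\cG_j$ means that
\begin{equation}\label{eq:iso}
\lambda\circ\bM_j=(\psi_{g,\lambda}\circ\theta_j)|_{\cG}\qquad(\lambda\in\Lambda).
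\end{equation}
So $[\bM_j]\in\mathcal Z$. By Proposition \ref{prop:local} and the
irreducibility of $B^\circ$, we have $[\bM_j]\in\mathcal V$ for all
$j\in B^\circ$. Thus $[\bM_j]=[\bM(g_j)]$ for a unique $[g_j]\in\PP(W)$. As the
characteristic is zero, $j\mapsto[g_j]$ is a rational map over $k$.

\begin{lem}\label{lem:H}
We have $B[2]=H$.
\end{lem}
\begin{proof}
Let $(t,t')\in B[2]\subset H\times H'$, and let $j\in B$ be general. By
\eqref{eq:sign}, both $[\bM_j]$ and $[t'\bM_j]$ lie in $\mathcal V$. Their
components agree up to sign, so the two points are equal by Proposition
\ref{prop:theta} (2). All three components are non-zero, so $t'$ is a scalar.
Hence $t'=1$. Therefore $B[2]\subset H$, and both groups have order $16$.
\end{proof}

Let $\Omega$ be the scheme of lines in the base locus of the pencil
$\psi_{g,\lambda}$ on $U$. It is an $H$-torsor. Put $Z=(B\times\Omega)/H$,
a torsor under $B$.

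\begin{prop}\label{prop:Z}
The variety $Z$ has a rational point.
\end{prop}
\begin{proof}
The pencil $\Lambda$ has four base points in $\PP(E)$, permuted transitively
by $H'$. For $\ell\in\Omega(\bar k)$, choose one of them, say $e$, and a point
$\tilde z\in\widetilde C(\bar k)$. The span $\langle\ell,e\rangle$ is a point
of $F$. Put
\[
b(\ell)=\rho\bigl(\langle\ell,e\rangle-h(\tilde z)\bigr)\in B(\bar k).
\]
Since $\rho$ kills $h_*(\cE)$, which contains $H'$, this does not depend on the
choices. So $b$ is Galois equivariant. For $t\in H=B[2]$ we have
\[
b(t\ell)=b(\ell)+5t=b(\ell)+t .
\]
The graph of $b$ is thus a Galois-stable $H$-orbit in $B\times\Omega$.
\end{proof}

\begin{thm}[Belmans--Van den Bergh \cite{bvdb}]\label{thm:cyclic}
Every central division algebra of degree $5$ is cyclic.
\end{thm}
\begin{proof}
In characteristic zero we may assume that $k$ is finitely generated, and then
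that $k\subset\C$. By \eqref{eq:sign}, the assignment
$(j,\ell)\mapsto([g_j],\theta_j^{-1}\ell)$ is $H$-invariant. At the generic
point of $Z$ it gives an element $g'\in W$ and a line $\ell'\subset\PP(U)$,
both defined over $K=k(Z)$. By \eqref{eq:iso}, $\psi_{g_j}$ is a non-zero
multiple of $\psi_g\circ\theta_j$. So $\psi_{g'}$ vanishes on $\ell'$. The base
locus of a non-singular pencil contains no singular point of any member.
Hence $\ell'$ is disjoint from the radical of $\psi_{g'}$, which contains
$\ker R_{g'}$.

Choose a $K$-point $u$ of $\ell'$ with $\tr R_{g'}(u)=0$. By Proposition
\ref{prop:kummer}, $R_{g'}(u)$ is a $K$-point of the closed subscheme
$c_1=\dots=c_4=0$ of $\PP(A)$. By Proposition \ref{prop:Z} and the
Lang--Nishimura lemma, this subscheme has a $k$-point $x$. Then $x^5\in k$.
Also $x\notin k$, since $x$ is non-zero of trace zero. So Albert's criterion
applies.

In positive characteristic, lift $A$ to an Azumaya algebra $\mathcal A$ over a
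complete discrete valuation ring of characteristic zero with residue field $k$.
Its generic fibre is a division algebra with valuation ring $\mathcal A$, and
contains a cyclic extension of degree $5$. The value group does not grow, so
the residue field of this extension is a subfield of $A$ of degree $5$, normal
over $k$. It is either cyclic or purely inseparable. In the second case we use
Albert's criterion again.
\end{proof}

\section{Prescribed coefficients}\label{sec:general}

Let $A$ be a cyclic division algebra of degree $n\ge3$. So $A$ is generated by
a cyclic extension $L/k$ with Galois group $\langle\sigma\rangle$ and an element
$v$, with $vz=\sigma(z)v$ for $z\in L$ and $v^n\in k^\times$. We write
$z_i=\sigma^i(z)$ for $i\in\mathbb Z/n$, and $\Tr$ for the trace of $L/k$.
For $\alpha,b\in L$ consider the non-central element
\[
x=\alpha+v+v^{-1}b .
\]
In the usual splitting of $A$ over $L$, it is a periodic Jacobi matrix with
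$x_{ii}=\alpha_i$ and $x_{i,i+1}x_{i+1,i}=b_i$. In the expansion of
$\det(T-x)$, the two $n$-cycles contribute only to the constant term. Up to an
additive constant, the reduced characteristic polynomial is therefore
\begin{equation}\label{eq:jacobi}
\sum_S(-1)^{|S|}\prod_{\{i,i+1\}\in S}b_i
\prod_{j\text{ not covered by }S}(T-\alpha_j),
\end{equation}
where $S$ runs over the sets of disjoint edges of the $n$-gon. For $n=3$ this
gives property $(\ast)$ at once. Below, a dot stands for terms which depend
only on $\alpha$.

\begin{thm}\label{thm:five}
Every central division algebra of degree $5$ has property $(\ast)$.
\end{thm}
\begin{proof}
The algebra is cyclic by Theorem \ref{thm:cyclic}. Put $s=\alpha+\sigma\alpha$
and $q(b)=\Tr(b\,\sigma^2b)$. By \eqref{eq:jacobi},
\begin{align*}
c_1(x)&=-\Tr\alpha, & c_3(x)&=\Tr(\alpha)\Tr(b)-\Tr(sb)+\cdot\,,\\
c_2(x)&=-\Tr b+\cdot\,, & c_4(x)&=q(b)+l_\alpha(b)+\cdot\,,
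\end{align*}
where $l_\alpha$ is a linear form.

There is $u\in L\setminus k$ with $\Tr u=q(u)=0$. Indeed, over $L$ the vector
$(1,-1,0,0,0)$ satisfies both equations, and we apply Springer's theorem to $q$
on $\ker\Tr$. In characteristic $5$ we apply it on $(\ker\Tr)/k$, to which $q$
descends. Put $\gamma=\sigma^2u+\sigma^3u$.

If $z+\sigma z\in k$, then $\sigma^2z=z$, and so $z\in k$. Thus $1+\sigma$ is
bijective on $L/k$. In particular $\gamma$ and $u+\sigma^{-1}u$ are not in $k$.
Since $\Tr(su)=\Tr(\alpha(u+\sigma^{-1}u))$, the elements $\alpha$ with the
required trace and with $\Tr(su)=0$ form an affine space of dimension $3$.
Those with $s\in k+k\gamma$ form a space of dimension $2$. So we can choose
$\alpha$ in the first space such that $1,s,\gamma$ are linearly independent.

We can now choose $b$ so that $c_2$ and $c_3$ have the required values and
$\Tr(\gamma b)+l_\alpha(u)=1$. For $r\in k$, replacing $b$ by $b+ru$ leaves
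$c_1,c_2,c_3$ unchanged and adds $r$ to $c_4$.
\end{proof}

\begin{thm}\label{thm:six}
If the characteristic of $k$ is not $2$ or $3$, every central division algebra
of degree $6$ over $k$ has property $(\ast)$.
\end{thm}
\begin{proof}
The field $k$ is infinite. The algebra is cyclic, being a product of algebras
of degrees $2$ and $3$. After translating $T$, we may assume that the required
value of $c_1$ is zero. Put
\[
L^-=\{z\in L\mid\sigma^3z=-z\},\qquad
L^0=\{z\in L\mid z+\sigma z+\sigma^2z=0\}.
\]
These have dimensions $3$ and $2$. Take $\alpha\in L^-$ and $b=r+w+u$, with
$r\in k$, $w\in L^-$ and $u\in L^0$. By \eqref{eq:jacobi},
\[
c_1=0,\qquad c_2=-6r+\cdot\,,\qquad c_3=-m_\alpha(w)+\cdot\,,
\]
where $m_\alpha(w)=\Tr(w(\alpha+\sigma\alpha))$.

The part of $c_4$ which is quadratic in $b$ has partial derivatives
$b_{i+2}+b_{i+3}+b_{i+4}$. So $L^0$ lies in its radical. The quadratic part of
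$c_5$ is
\[
-\sum_i\alpha_i(b_{i+1}b_{i+3}+b_{i+1}b_{i+4}+b_{i+2}b_{i+4}),
\]
which vanishes on $L^0$. Hence $c_4$ and $c_5$ are affine functions of $u$.
Using $\Tr L^-=0$, we find that their linear parts are
\[
-\sum_iu_i(\alpha_i^2+\alpha_i\alpha_{i+1}+\alpha_{i+1}^2),\qquad
-\sum_i\alpha_i\bigl(w_{i+1}(u_i-u_{i+2})+u_{i+1}(w_{i+2}-w_i)\bigr).
\]
The determinant of these two forms on $L^0$ is a linear form $d_\alpha(w)$.

Extend scalars to $L$ and take $\alpha=(1,0,0,-1,0,0)$. The two forms become
$2u_1$ and $-2w_1(u_0-u_2)-2u_1(w_2-w_0)$. So $d_\alpha$ is a non-zero multiple
of $w_1$, while $m_\alpha=2(w_0-w_2)$. It follows that $d_\alpha$ and
$m_\alpha$ are independent for general $\alpha\in L^-$. Fix such an $\alpha$.
Choose $r$ to obtain the required $c_2$. Next choose $w$ with
$d_\alpha(w)\ne0$ to obtain $c_3$. Finally choose $u$ to obtain $c_4$ and $c_5$.
\end{proof}

The negative result comes from the standard non-cyclic examples.

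\begin{prop}\label{prop:fail}
Let $p$ be a prime with $p^2\mid n$, and let $k=\C((t_1))\cdots((t_4))$.
Then the product of symbol algebras $A=(t_1,t_2)_p\otimes(t_3,t_4)_{n/p}$ is a
division algebra of degree $n$ without property $(\ast)$.
\end{prop}
\begin{proof}
It is a totally ramified division algebra, and its value group has exponent
$n/p$ modulo that of $k$. Suppose that a non-central $x$ has reduced
characteristic polynomial $T^n-c$. Then $c\ne0$, so this polynomial is
separable. It is a power of the minimal polynomial of $x$, hence irreducible.
But the value of $c=x^n$ is divisible by $p$ in the value group of $k$, and
every unit of $k$ is a $p$-th power. So $c$ is a $p$-th power, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{albert}
A.~A. Albert, \emph{Structure of algebras}, Amer. Math. Soc. Colloq. Publ. 24,
1939.

\bibitem{atiyah}
M.~F. Atiyah, Vector bundles over an elliptic curve,
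\emph{Proc. London Math. Soc.} (3) 7 (1957), 414--452.

\bibitem{abgv}
A.~Auel, E.~Brussel, S.~Garibaldi and U.~Vishne, Open problems on central
simple algebras, \emph{Transform. Groups} 16 (2011), 219--264.

\bibitem{adhpr}
A.~Aure, W.~Decker, K.~Hulek, S.~Popescu and K.~Ranestad, The geometry of
bielliptic surfaces in $\PP^4$, \emph{Internat. J. Math.} 4 (1993), 873--902.

\bibitem{bvdb}
P.~Belmans and M.~Van den Bergh, Division algebras of degree 5 are cyclic,
preprint, arXiv:2612.05994.

\bibitem{bhgr}
M.~Bhargava and B.~H. Gross, The average size of the 2-Selmer group of
Jacobians of hyperelliptic curves having a rational Weierstrass point, in
\emph{Automorphic representations and $L$-functions}, Tata Inst. Fund. Res.,
2013, 23--91.

\bibitem{djho}
A.~J. de Jong and W.~Ho, Genus one curves and Brauer--Severi varieties,
\emph{Math. Res. Lett.} 19 (2012), 1357--1359.

\bibitem{dera}
U.~V. Desale and S.~Ramanan, Classification of vector bundles of rank 2 on
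hyperelliptic curves, \emph{Invent. Math.} 38 (1976), 161--185.

\bibitem{ella}
G.~Ellingsrud and D.~Laksov, The normal bundle of elliptic space curves of
degree 5, in \emph{18th Scandinavian Congress of Mathematicians},
Progr. Math. 11, Birkh\"auser, 1981, 258--287.

\bibitem{ekm}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric
theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem{haile}
D.~Haile, A useful proposition for division algebras of small degree,
\emph{Proc. Amer. Math. Soc.} 106 (1989), 317--319.

\bibitem{hulek}
K.~Hulek, \emph{Projective geometry of elliptic curves}, Ast\'erisque 137, 1986.

\bibitem{knorrer}
H.~Kn\"orrer, Geodesics on the ellipsoid, \emph{Invent. Math.} 59 (1980),
119--143.

\bibitem{matzri}
E.~Matzri, All dihedral division algebras of degree five are cyclic,
\emph{Proc. Amer. Math. Soc.} 136 (2008), 1925--1931.

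\bibitem{nishimura}
H.~Nishimura, Some remarks on rational points,
\emph{Mem. Coll. Sci. Univ. Kyoto Ser. A} 29 (1955), 189--192.

\bibitem{reyo}
Z.~Reichstein and B.~Youssin, Conditions satisfied by characteristic
polynomials in fields and division algebras, \emph{J. Pure Appl. Algebra}
166 (2002), 165--189.

\bibitem{reid}
M.~Reid, \emph{The complete intersection of two or more quadrics}, thesis,
Cambridge, 1972.

\bibitem{rosa}
L.~H. Rowen and D.~J. Saltman, Dihedral algebras are cyclic,
\emph{Proc. Amer. Math. Soc.} 84 (1982), 162--164.

\bibitem{wang}
X.~Wang, Maximal linear spaces contained in the base loci of pencils of
quadrics, \emph{Algebr. Geom.} 5 (2018), 359--397.

\bibitem{wed}
J.~H.~M. Wedderburn, On division algebras, \emph{Trans. Amer. Math. Soc.}
22 (1921), 129--135.

\end{thebibliography}

\end{document}
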